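\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}

\title[Weakly distance-regular circulants]{Weakly distance-regular circulants
of one type of arcs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Munemasa, Wang, Yang and Zhu classified the weakly distance-regular circulants
of one type of arcs, by way of a theorem on non-symmetric commutative
association schemes. We give short proofs of both results. The classification
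in the primitive case follows.
\end{abstract}

\keywords{association scheme; Schur ring; weakly distance-regular digraph; circulant}
\subjclass[2010]{05E30}
\maketitle

\section{Introduction}

Wang and Suzuki \cite{WS} carried distance-regularity over to digraphs by
asking that the two-way distance define an association scheme. Munemasa, Wang,
Yang and Zhu \cite{MWYZ} found all circulants with this property and with one
type of arcs. This paper gives simpler proofs of their two main theorems.

Our notation for an association scheme $\mathfrak X=(X,\{R_i\}_{i=0}^d)$ is
standard (see \cite{BI}). Thus $R_0$ is the diagonal, $R_{i^*}$ is the
transpose of $R_i$, and $k_i$ is the valency of $R_i$. For $(x,y)\in R_l$, the
set
\[P_{i,j}(x,y)=\{z\mid (x,z)\in R_i,\ (z,y)\in R_j\}\]
has $p_{i,j}^l$ elements, and $R_iR_j=\{R_l\mid p_{i,j}^l\ne0\}$. A relation
$R_i$ \emph{generates} $\mathfrak X$ if $(X,R_i)$ is strongly connected, and
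$\mathfrak X$ is \emph{primitive} if this holds for all $i\neq0$. Pseudocyclic
and cyclotomic schemes are recalled in Section 2.

\begin{thm}[{\cite[Theorem 1.1]{MWYZ}}]\label{main1}
Suppose that a commutative association scheme
$\mathfrak X=(X,\{R_i\}_{i=0}^d)$ is generated by a non-symmetric relation
$R_1$, that $k_1>1$ and $k_1\ge k_2$, and that
\[R_1^2\subseteq\{R_1,R_{1^*},R_2\},\quad
R_1R_{1^*}\subseteq\{R_0,R_1,R_{1^*},R_2,R_{2^*}\},\quad 2\notin\{1^*,2^*\}.\]
Then $d=4$. If in addition $\mathfrak X$ is pseudocyclic, then $|X|=13$ and
$\mathfrak X\cong\Cyc(13,4)$.
\end{thm}

The digraphs to be classified are finite, simple, strongly connected and not
undirected. Write $\partial(x,y)$ for the distance from $x$ to $y$. A digraph
is \emph{weakly distance-regular} if sorting the pairs $(x,y)$ by their
\emph{two-way distance} $(\partial(x,y),\partial(y,x))$ gives an association
scheme, and it is \emph{primitive} if that scheme is. The \emph{type} of an arc
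is its two-way distance.

For a subset $S$ of an additive group $G$ with $0\notin S$, the digraph
$\Cay(G,S)$ has an arc from $x$ to $y$ when $y-x\in S$. Up to isomorphism, the
\emph{circulants} are these digraphs with $G$ cyclic. We write $C_m$ for the
directed cycle, $K_h$ for the complete graph, and $P(p)$ for the Paley digraph
$\Cay(\Z_p,\{\text{nonzero squares}\})$. The direct product
$\Gamma\times\Sigma$ has an arc when there is one in both coordinates. The
lexicographic product $\Gamma[\overline K_l]$ replaces each vertex of $\Gamma$
by $l$ independent copies.

\begin{thm}[{\cite[Theorem 1.2]{MWYZ}}]\label{main2}
Up to isomorphism, the weakly distance-regular circulants of one type of arcs
are exactly the following, where $l\ge1$:
\begin{enumerate}
\item $C_m[\overline K_l]$ with $m\ge3$;
\item $P(p)[\overline K_l]$ with $p>3$ a prime and $p\equiv3\pmod 4$;
\item $C_3\times K_h$ with $h>3$ and $3\nmid h$;
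\item $\Cay(\Z_{13},\{1,3,9\})[\overline K_l]$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{MWYZ}}]\label{main3}
Up to isomorphism, the primitive weakly distance-regular circulants are $C_p$
for odd primes $p$, $P(p)$ for primes $p\equiv3\pmod4$, and
$\Cay(\Z_{13},\{1,3,9\})$.
\end{cor}

Distance-regular circulant graphs were classified in \cite{MiP}, and the
primitive directed case was first treated in \cite{MWY}. Our proof of
Theorem \ref{main2} has one substantial outside ingredient, the structure
theory of Schur rings over cyclic groups. The proof in \cite{MWYZ} starts from
the same theory, as does the classification of arc-transitive circulants in
\cite{Kov}. No result of \cite{MWYZ} is assumed.

The simplification has three sources. First, we remove the complete direct
factors at the outset, by one argument valid for every girth. After that the
connection set is a group of units of $\Z_n$, and each two-way distance
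corresponds to a single orbit. We can then calculate in the ring $\Z_n$, and
the lifting arguments of \cite[Sections 5 and 6]{MWYZ} are not needed. Second,
the main case of girth $3$ is settled by adding up four explicit elements at
two-way distance $(3,3)$. Third, Theorem \ref{main1} is proved with no case
division on $R_1^2$, and a trace identity replaces the character tables of
\cite{MW}. We do not treat the subdigraphs of circulants with several types of
arcs, which \cite{MWYZ} also studies for later use.

Several ideas come from \cite{MWYZ}, whose arXiv numbering we use. The counts
in our Section 3 sharpen those of its Lemma 3.5 and Section 3.3, and
\eqref{quad} comes from its Lemma 3.6. The double count in our Section 5 is
that of its Lemma 2.7. Observation \eqref{sym} underlies its Lemma 5.8, and the
element $1-at$ of our Lemma \ref{four} is a diagonal of the hexagon in its
Lemmas 6.8 and 6.11.

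Section 2 collects standard facts, and Section 3 proves Theorem \ref{main1}.
Section 4 reduces Theorem \ref{main2} to groups of units. Sections 5 and 6
treat these for girth greater than $3$ and equal to $3$, respectively.
Section 7 completes the proofs.

\section{Preliminaries}

Let $\mathfrak X=(X,\{R_i\}_{i=0}^d)$ be a commutative scheme with adjacency
matrices $A_i$. We use freely the identities
\[p_{i,j}^lk_l=p_{l,j^*}^ik_i=p_{i^*,l}^jk_j,\qquad \sum_lp_{i,j}^lk_l=k_ik_j\]
of \cite[Chapter II, Proposition 2.2]{BI}. The $A_i$ are orthogonal for the
form $\tr(MN^\T)$, and $\tr(A_iA_i^\T)=|X|k_i$.

The scheme is \emph{pseudocyclic} if its $d$ nontrivial primitive idempotents
have the same rank. The standard example is the \emph{cyclotomic scheme}
$\Cyc(p,d)$. Its points are the elements of $\Z_p$, with $p$ prime, and its
non-diagonal relations record the coset of $y-x$ modulo the subgroup of index
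$d$ in $\Z_p^\times$. The next lemma is well known (compare
\cite[Section 2.2]{BCN}).

\begin{lemma}\label{pseudo}
If $\mathfrak X$ is pseudocyclic, then $k_1,\dots,k_d$ have a common value $k$,
and $\sum_{i=1}^dA_iA_i^\T=dkI+(k-1)(J-I)$, where $J$ is the all-one matrix.
\end{lemma}
\begin{proof}
Let $k$ be the common rank. For $j\ne0$, let $\sigma_j$ be the sum of the
eigenvalues of $A_j$ on the $d$ nontrivial idempotents. Then
$k_j+k\sigma_j=\tr A_j=0$. Since $\sigma_j$ is an algebraic integer, $k$
divides $k_j$. As $\sum_{j\ne0}k_j=|X|-1=dk$, we get $k_j=k$ and $\sigma_j=-1$.
Multiplication by $A_j$ on the Bose--Mesner algebra therefore has trace $k-1$.
This trace also equals $\sum_ip_{j,i}^i=\sum_{i\neq0}p_{i,i^*}^j$.
\end{proof}

The following fact serves only to name the scheme in Theorem \ref{main1}. It
is not needed for Theorem \ref{main2}.

\begin{lemma}[{\cite[Result 1]{HS}}]\label{thirteen}
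An association scheme on $13$ points whose non-diagonal relations all have
valency $3$ is isomorphic to $\Cyc(13,4)$.
\end{lemma}

\section{Proof of Theorem \ref{main1}}

Put $A=A_1$, $B=A_2$, $k=k_1$ and $\rho=k_2/k_1\le1$. By hypothesis,
\[A^2=\alpha A+\beta A^\T+\gamma B,\qquad
AA^\T=A^\T A=kI+\alpha(A+A^\T)+\delta(B+B^\T)\]
for some nonnegative integers $\alpha,\beta,\gamma,\delta$. Here
$\gamma+\delta>0$, since otherwise $R_1$ would generate only $R_0,R_1,R_{1^*}$.
We also have
\[p_{1^*,2}^1=\rho\gamma,\qquad p_{1,2}^1=p_{1,2^*}^1=\rho\delta.\]

When $\rho=1$, row sums give $k=\alpha+\beta+\gamma=2\alpha+2\delta+1$, and the
equality $\tr(A^2(A^2)^\T)=\tr((AA^\T)^2)$ gives
$\alpha^2+\beta^2+\gamma^2=k+2\alpha^2+2\delta^2$. Hence
\begin{equation}\label{quad}
\beta+\gamma=\alpha+2\delta+1,\qquad \beta\gamma=\delta(2\alpha+\delta+1)
\qquad\text{if }\rho=1.
\end{equation}

Write $x\to y$ for $(x,y)\in R_1$. Call $x,y$ \emph{adjacent} if $x\to y$ or
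$y\to x$, and \emph{close} if $(x,y)$ lies in one of
$R_0,R_1,R_{1^*},R_2,R_{2^*}$. By hypothesis, two points adjacent to a common
point are close.

\begin{lemma}\label{step1}
If $(x,z)\in R_2$ and $z\to w$, then $x$ and $w$ are close.
\end{lemma}
\begin{proof}
Suppose not. There are $\gamma+\delta$ points $y$ that are adjacent to $x$ and
satisfy $y\to z$. None is adjacent to $w$, so $y\to z\to w$ forces
$(y,w)\in R_2$. Thus all of them lie in $P_{1^*,2}(z,w)$, and
$\gamma+\delta\le\rho\gamma$. It follows that $\delta=0$, $\gamma>0$ and
$\rho=1$. By \eqref{quad}, $\beta=0$.

On the other hand, since $\delta=0$, the relation $R_1$ induces a tournament on
the $k$ out-neighbours of $x$. Each of its out-degrees is $\alpha=(k-1)/2>0$,
so it contains a directed triangle. Hence $\beta>0$, a contradiction.
\end{proof}

\begin{lemma}\label{step2}
If $(x,z)\in R_2$ and $x\to w$, then $z$ and $w$ are close.
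\end{lemma}
\begin{proof}
Suppose not. Then no point adjacent to $z$ is equal or adjacent to $w$. Each of
the $\delta$ points $y$ with $y\to x$ and $y\to z$ therefore has
$(y,w)\in R_2$, so $\delta\le p_{1^*,2}^1=\rho\gamma$. Each of the $\gamma$
points $y$ with $x\to y\to z$ has $(y,w)\in R_2\cup R_{2^*}$, and
Lemma \ref{step1} excludes $(w,y)\in R_2$. So $(y,w)\in R_2$ here too, and
$\gamma\le p_{1,2}^1=\rho\delta$. Hence $\rho=1$ and $\gamma=\delta>0$. Now
\eqref{quad} gives $\alpha+\delta+1=\beta=2\alpha+\delta+1$, so $\alpha=0$.

Fix $y$ with $x\to y\to z$. Let $y'$ be any of the $\delta$ points with
$x\to y'$ and $z\to y'$. As $\alpha=0$, the points $y,y'$ are not adjacent, so
$y\to z\to y'$ forces $(y,y')\in R_2$. These $\delta$ points and $w$ are
$\delta+1$ distinct elements of $P_{1,2^*}(x,y)$, a set of size $\delta$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
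By the hypothesis and the two lemmas, if $z$ is close to $x$, then so is every
out-neighbour of $z$. Since $(X,R_1)$ is strongly connected, all pairs are
close. Thus $d=4$.

Let $\mathfrak X$ be pseudocyclic. By Lemma \ref{pseudo}, $\rho=1$, so
$k=2\alpha+2\delta+1$, and
\[BB^\T=kI+\delta(A+A^\T)+\alpha(B+B^\T).\]
We have $p_{1,2}^1=\delta$, $p_{1,2}^2=p_{2,2^*}^1=\delta$ and
$p_{1,2}^{1^*}=p_{1,1}^{2^*}=0$. Row sums then give
$AB=\delta(A+B)+(2\alpha+1)B^\T$. The equality
$\tr(AB(AB)^\T)=\tr(AA^\T BB^\T)$ reads
$2\delta^2+(2\alpha+1)^2=k+4\alpha\delta$, that is,
\[\alpha^2+(\delta-\alpha)(\delta-\alpha-1)=0.\]
Both terms are nonnegative, so $\alpha=0$ and $\delta\in\{0,1\}$. As $k>1$, we
get $k=3$ and $|X|=13$. Lemma \ref{thirteen} identifies the scheme.
\end{proof}

\section{Schur rings}

A partition of a finite abelian group $G$ into \emph{classes} is a \emph{Schur
partition} if $\{0\}$ is a class, the negative of a class is a class, and the
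class sums span a subring of the group ring $\Z[G]$, called a \emph{Schur
ring}. The last condition says that, for classes $Y$ and $Z$, the number of
ways to write $x=y+z$ with $y\in Y$, $z\in Z$ depends only on the class of $x$.
In particular $Y+Z$ is a union of classes.

There are three basic examples. The \emph{trivial} partition is
$\{\{0\},G\setminus\{0\}\}$. An \emph{orbit} partition consists of the orbits
of a group of automorphisms. The \emph{product} of Schur partitions of $G_1$
and $G_2$ has as classes the sets $Y_1\times Y_2$, with $Y_i$ a class of $G_i$.

\begin{thm}[Leung and Man \cite{LM1,LM2}; see also {\cite[Section 4]{MuP}}]\label{LM}
Every Schur partition of a finite cyclic group $G$ satisfies one of the
following:
\begin{enumerate}
\item it is trivial;
\item it is an orbit partition;
\item it is a product, for a decomposition $G=G_1\times G_2$ with $G_1,G_2\ne0$;
\item there are subgroups $0<L\le U<G$, both unions of classes, such that every
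class outside $U$ is a union of cosets of $L$.
\end{enumerate}
\end{thm}

Let $\Gamma=\Cay(G,S)$ have girth $g$. Write $\partial(x)=\partial(0,x)$, the
least number of terms in an expression of $x$ as a sum of elements of $S$, and
put
\[N_{i,j}=\{x\in G\mid \partial(x)=i,\ \partial(-x)=j\}.\]
We call the nonempty sets $N_{i,j}$ the \emph{classes of $\Gamma$}. By
definition, $\Gamma$ is weakly distance-regular exactly when they form a Schur
partition. It has one type of arcs exactly when $S=N_{1,g-1}$, and then
$g\ge3$. The \emph{radical} of $S$ is the subgroup
$\rad(S)=\{x\mid S+x=S\}$.

The next lemma is routine (compare \cite[Proposition 2.4]{WS}).

\begin{lemma}\label{lex}
Let $0\ne L\le\rad(S)$ and $\Sigma=\Cay(G/L,S/L)$. Then
$\Gamma\cong\Sigma[\overline K_{|L|}]$, and $\Sigma$ has the same girth and
types of arcs as $\Gamma$. Moreover:
\begin{enumerate}
\item if $\Sigma$ is weakly distance-regular and has no class $N_{g,g}$, then
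$\Gamma$ is weakly distance-regular;
\item if $\Gamma$ is weakly distance-regular and $L=\rad(S)$, then $\Sigma$ is
weakly distance-regular and has no class $N_{g,g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The isomorphism is clear. It shows that $\partial(x)=\partial(x+L)$ for
$x\notin L$, that the girths agree, and that $\partial(x)=g$ for
$x\in L\setminus\{0\}$. Let $M\subseteq\Z[G]$ be spanned by the sums of the
preimages of the classes of $\Sigma$. Then $\Sigma$ is weakly distance-regular
exactly when $M$ is closed under multiplication.

(i) The classes of $\Gamma$ are $\{0\}$, $L\setminus\{0\}$ and the preimages of
the nonzero classes of $\Sigma$. Their span is $M$ with the identity adjoined,
which is a ring.

(ii) The set $L$ consists of the elements that can be written as $s-s'$, with
$s,s'\in S$, in $|S|$ ways. So $L$ is a union of classes, and the class
$N_{g,g}$ of $\Gamma$ is $L\setminus\{0\}$. Hence $\Sigma$ has no such class,
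and $M$ is the ideal of $L$-invariant elements of the Schur ring of $\Gamma$.
\end{proof}

\begin{prop}\label{reduce}
Let $\Gamma=\Cay(G,S)$ be weakly distance-regular of one type of arcs, with $G$
cyclic and $\rad(S)=0$. Then one of the following holds:
\begin{enumerate}
\item $\Gamma\cong C_3\times K_h$ with $h>3$ and $3\nmid h$;
\item $G$ can be identified with $\Z_n$ so that $S$ is a subgroup of
$\Z_n^\times$ and the classes of $\Gamma$ are the orbits $Sx$, $x\in\Z_n$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider any Schur partition of a cyclic group in which some class generates
the group and has radical $0$. We claim that it is an orbit partition, or has
as a factor the trivial partition of a group of order at least $4$. Indeed,
case (iv) of Theorem \ref{LM} is impossible. In case (i), note that the trivial
partitions of $\Z_2$ and $\Z_3$ are orbit partitions. In case (iii), both
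factors inherit the hypothesis, and a product of orbit partitions is an orbit
partition. So the claim follows by induction.

Apply the claim to the classes of $\Gamma$. If they form an orbit partition,
then the elements of $S$ have equal orders, so each generates $G$. Identifying
one of them with $1\in\Z_n$ gives (ii).

Otherwise $G=G_0\times G_1$ with $h=|G_1|\ge4$, and the classes are $Y\times\{0\}$
and $Y\times(G_1\setminus\{0\})$, where $Y$ runs over a Schur partition of
$G_0$. As $S$ generates $G$ and $S\neq-S$, we have
$S=S_0\times(G_1\setminus\{0\})$ with $S_0\cap-S_0=\emptyset$. For each
$j\ge2$, every element of $G_1$ is a sum of $j$ nonzero elements. Hence, for
$(x,y)\notin S\cup\{0\}$, the distance $\partial(x,y)$ of this element from $0$
is the least $j\ge2$ such that $x$ is a sum of $j$ elements of $S_0$.

If $x\notin\{0\}\cup\pm S_0$, then all elements $(x,y)$ have the same two-way
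distance from $0$, although they form parts of two classes. Therefore
$G_0=\{0\}\cup S_0\cup-S_0$. The set $S_0+S_0$ is a union of classes that omits
$0$. It is not contained in $S_0$, because a nonempty finite set closed under
addition contains $0$. So it contains $-S_0$.

Suppose $|S_0|>1$. The difference of two distinct elements of $S_0$ lies in
$\pm S_0$, so $S_0+S_0$ contains $S_0$ as well. Then the distinct classes
$S_0\times\{0\}$ and $-S_0\times\{0\}$ both lie in $N_{2,2}$, a contradiction.
Hence $|G_0|=3$ and $\Gamma\cong C_3\times K_h$. Since $G$ is cyclic,
$3\nmid h$.
\end{proof}

In Sections 5 and 6, $\Gamma=\Cay(\Z_n,S)$ satisfies the hypotheses and
conclusion (ii) of Proposition \ref{reduce}. In particular, two elements with
the same two-way distance from $0$ differ by a factor in $S$.

\section{The case $g>3$}

\begin{prop}\label{large}
If $g>3$, then $\Gamma=C_g$.
\end{prop}
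\begin{proof}
Let $T=N_{2,g-2}$. Every $x\ne0$ satisfies $\partial(x)+\partial(-x)\ge g$. So
whenever $g$ elements of $S$ have sum $0$, the sum of any two of them lies in
$T$. For $s\in S$ and $t\in T$ put
\[U(s)=\{y\in S\mid s+y\in T\},\qquad V(t)=\{y\in S\mid t-y\in S\}.\]
As $S$ and $T$ are orbits, the sizes of these sets do not depend on $s$ and
$t$, and $|T|\le|S|$. Counting the pairs in $S\times S$ with sum in $T$ gives
$|S||U(s)|=|T||V(t)|$. Hence $|U(s)|\le|V(t)|$.

Let $s_1+\dots+s_g=0$ with $s_i\in S$. For $y\in V(s_1+s_2)$ we may replace
$s_1,s_2$ by $y,\,s_1+s_2-y$, so $y+s_3\in T$. Thus
$V(s_1+s_2)\subseteq U(s_3)$, and equality holds by the comparison of sizes. In
the same way $V(s_1+s_4)=U(s_3)$.

The nonempty set $U(s_3)$ is therefore invariant under both $y\mapsto s_1+s_2-y$
and $y\mapsto s_1+s_4-y$, and so under translation by $s_2-s_4$. Hence $S$
contains a coset $y+H$ of the additive subgroup $H=\langle s_2-s_4\rangle$. For
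$u\in S$ we get $uy+H=u(y+H)\subseteq S$, and $uy$ runs over $S$. So
$H\le\rad(S)=0$, that is, $s_2=s_4$.

The order of the $s_i$ was arbitrary, so they are all equal, and $n\mid g$. As
$1\in S$, we have $g\le n$, so $g=n$. An element $j\in S$ with $1<j<n$ would
give the shorter circuit $j+(n-j)\cdot1=0$. Hence $S=\{1\}$.
\end{proof}

\section{The case $g=3$}

\begin{prop}\label{small}
If $g=3$, then $\Gamma$ is isomorphic to $C_3$, to $\Cay(\Z_{13},\{1,3,9\})$,
or to one of the digraphs $P(p)$ and $C_3\times K_h$ of Theorem {\rm\ref{main2}}.
\end{prop}

We have $-1\notin S$, and we fix $a,b\in S$ with
\[1+a+b=0.\]
Three units cannot sum to $0$ modulo an even number, so $n$ is odd. If a
nonzero class $Sz$ equals its negative, then $-z=vz$ for some $v\in S$, and
$1+v\ne0$. Thus
\begin{equation}\label{sym}
\text{if $0\ne z\in N_{i,i}$, then $(1+v)z=0$ for some $v\in S$,}
\end{equation}
and both $z$ and $1+v$ are nonzero non-units.

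\subsection{The sets $S+S$ and $S-S$}

\begin{lemma}\label{no22}
The set $N_{2,2}$ is empty. Consequently
\begin{align}
S+S&\subseteq \pm S\cup N_{2,3}\cup N_{2,4},\label{sum}\\
S-S&\subseteq\{0\}\cup\pm S\cup\pm N_{2,3}\cup N_{3,3}.\label{diff}
\end{align}
\end{lemma}
\begin{proof}
If the orbit $N_{2,2}$ is nonempty, it contains some $x=1+u$ with $u\in S$. By
\eqref{sym}, $(1+v)x=0$ for some $v\in S$, that is, $-(1+v)=u+uv$. As $1+v$ is
neither $0$ nor a unit, it lies in $N_{2,2}=Sx$. Hence $x^2=0$, and
$u^n=(x-1)^n=-1+nx=-1$. This contradicts $-1\notin S$.

Since $-S\subseteq S+S$, we have $\partial(-x)\le4$ for $x\in S+S$, and
$\partial(\pm x)\le3$ for $x\in S-S$. This gives the two inclusions.
\end{proof}

Call $t\in S$ \emph{exceptional} if $1+t$ is a non-unit or lies in $N_{2,4}$.

\begin{lemma}\label{four}
If $t$ is exceptional, then $1-at$, $1-bt$, $t-a$ and $t-b$ lie in $N_{3,3}$.
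\end{lemma}
\begin{proof}
Put $x=1+t$ and $y=1-at\in S-S$. From $1+a+b=0$ we get
\[-x=-y+bt,\qquad -ax=y+b.\]
Since $\partial(-ax)=\partial(-x)$, both $\partial(y)$ and $\partial(-y)$ are
at least $\partial(-x)-1$. If $x\in N_{2,4}$, then $y\in N_{3,3}$ by
\eqref{diff}.

Otherwise $x$ is a non-unit, and $N_{2,3}=Sx$ by \eqref{sum}. Now
$\partial(\pm y)\ge2$, so $y\in\pm Sx\cup N_{3,3}$ by \eqref{diff}. If $y$ were
a multiple of $x$, then so would be the unit $bt=y-x$, which is absurd. So
again $y\in N_{3,3}$.

By symmetry, $1-bt\in N_{3,3}$. Finally, $t^{-1}$ is exceptional because
$1+t^{-1}=t^{-1}(1+t)$. Hence $t-a=t(1-at^{-1})$ and $t-b=t(1-bt^{-1})$ lie in
$N_{3,3}$ too.
\end{proof}

\subsection{Proof of Proposition \ref{small}}\

\medskip
\textbf{Case 1.} Some element of $S$ is exceptional.

By Lemma \ref{four}, $N_{3,3}=Sz$ for some $z\ne0$. Choose $v$ as in
\eqref{sym}. For every exceptional $t$, the proper ideal $z\Z_n$ contains
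\[(1-at)+(1-bt)=t+2\quad\text{and}\quad (t-a)+(t-b)=2t+1,\]
and hence contains $t-1$ and $3$. Therefore $3\mid n$, $z\Z_n=3\Z_n$, and every
exceptional $t$ is congruent to $1$ modulo $3$. An element of $S$ congruent to
$-1$ modulo $3$ would be exceptional. So all of $S$ is congruent to $1$, and
\begin{equation}\label{mod3}
\partial(x)\equiv x\pmod3\quad\text{for all }x\in\Z_n.
\end{equation}

Write $n=3h$, where $h>1$ since $z\ne0$. From $(1+v)z=0$ we get $3(1+v)=0$, so
$1+v=\pm h$. As $1+v\equiv2\pmod3$, we have $3\nmid h$, and $h>3$ because $n$
is odd. Identify the ring $\Z_n$ with $\Z_3\times\Z_h$. Then $S=\{1\}\times S'$
for a subgroup $S'$ of $\Z_h^\times$, and $v=(1,-1)$, so $S'=-S'$.

By \eqref{sum} and \eqref{mod3}, $S+S\subseteq-S\cup N_{2,4}$. The non-unit
$1+v=(2,0)$ thus lies in $N_{2,4}$, and being a fixed point of $S$ it is the
whole class. Hence $S'+S'\subseteq S'\cup\{0\}$. So $S'\cup\{0\}$ is closed
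under addition and contains $1$, and it equals $\Z_h$. Thus
$\Gamma\cong C_3\times K_h$.

\medskip
\textbf{Case 2.} No element of $S$ is exceptional.

Every element of $S+S$ has the form $s(1+t)$ with $s,t\in S$. So $S+S$ consists
of units and $N_{2,4}=\emptyset$. By \eqref{sym}, $N_{3,3}=\emptyset$ as well.
Put $T=N_{2,3}\subseteq S+S$.

If $T=\emptyset$, then $\{0\}\cup\pm S$ is closed under adding elements of $S$,
by \eqref{sum} and \eqref{diff}. So it equals $\Z_n$. Then $n$ is prime, and
$S$ is the subgroup of index $2$ in $\Z_n^\times$. As $-1\notin S$, we have
$n\equiv3\pmod4$ and $\Gamma=P(n)$. For $n=3$ this is $C_3$.

If $T\ne\emptyset$, then $T$ is an orbit of units, so $|T|=|S|$. Also $|S|>1$,
since $S=\{1\}$ would give $n=3$. By \eqref{sum} and \eqref{diff},
Theorem \ref{main1} applies to the scheme of $\Gamma$, with $R_1$ and $R_2$
given by $S$ and $T$. It yields $\Z_n=\{0\}\cup\pm S\cup\pm T$. Every nonzero
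element is now a unit, so $n$ is prime and the scheme is $\Cyc(n,4)$. This
scheme is pseudocyclic, so $n=13$ by Theorem \ref{main1}. The subgroup $S$ has
order $3$, and hence $S=\{1,3,9\}$.\qed

\section{Proofs of Theorem \ref{main2} and Corollary \ref{main3}}

\begin{proof}[Proof of Theorem \ref{main2}]
We first check the listed digraphs with $l=1$, by finding their classes.

For $C_m$ the classes are singletons, and $N_{m,m}=\emptyset$. For $P(p)$, the
set $S+S$ is a union of orbits that omits $0$ and is not contained in $S$, so
it contains $-S$. The nonzero classes are thus $N_{1,2}=S$ and $N_{2,1}=-S$.
For $S=\{1,3,9\}\subseteq\Z_{13}$, we have $S+S=-S\cup2S$ and $1+3+3\in-2S$.
The nonzero classes are $N_{1,2}=S$, $N_{2,1}=-S$, $N_{2,3}=2S$ and
$N_{3,2}=-2S$. In these three cases the classes form an orbit partition, there
is one type of arcs, and $N_{g,g}=\emptyset$. Applying Lemma \ref{lex} (i) to
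the quotient map $\Z_{nl}\to\Z_n$ gives the same digraphs with every $l>1$.

For $C_3\times K_h$, the group $\Z_3\times\Z_h$ is cyclic. With
$D=\Z_h\setminus\{0\}$, the nonzero classes are (as noted in \cite{FWY})
\begin{gather*}
N_{1,2}=\{1\}\times D,\qquad N_{2,1}=\{2\}\times D,\qquad N_{3,3}=\{0\}\times D,\\
N_{2,4}=\{(2,0)\},\qquad N_{4,2}=\{(1,0)\}.
\end{gather*}
Together with $\{0\}$ they form a product of two Schur partitions. So every
listed digraph is a weakly distance-regular circulant of one type of arcs.

Conversely, let $\Gamma=\Cay(G,S)$ be such a circulant. Put $L=\rad(S)$ and
$\Sigma=\Cay(G/L,S/L)$, so that $\rad(S/L)=0$. By Lemma \ref{lex},
$\Gamma\cong\Sigma[\overline K_{|L|}]$, and $\Sigma$ is weakly distance-regular
of one type of arcs. By Propositions \ref{reduce}, \ref{large} and \ref{small},
$\Sigma$ is one of the listed digraphs with $l=1$. If
$\Sigma\cong C_3\times K_h$, then it has girth $3$ and a class $N_{3,3}$, so
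$L=0$ by Lemma \ref{lex} (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
The listed digraphs have prime order, so they are primitive. Conversely, let
$\Cay(G,S)$ be a primitive weakly distance-regular circulant of girth $g$. No
proper nonzero subgroup is a union of classes, and the partition is not
trivial. By Theorem \ref{LM} it is an orbit partition. Every subgroup is then a
union of classes, so $|G|$ is prime.

We finish as in \cite{MWYZ}. The steps of a shortest circuit lie in
$N_{1,g-1}$. Any class $Y\subseteq S$ is a multiple of $N_{1,g-1}$ by a unit,
so there is also a circuit of length $g$ with all steps in $Y$. Hence
$Y=N_{1,g-1}$. Thus there is one type of arcs, and Theorem \ref{main2} applies.
\end{proof}

\end{document}
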